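\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\Cor}{\operatorname{\mathbf{Cor}}}
\newcommand{\DM}{\operatorname{\mathbf{DM}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\eff}{{\operatorname{eff}}}
\newcommand{\Nis}{{\operatorname{Nis}}}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[lemma]{}

\numberwithin{equation}{section}

\begin{document}
\title[Somekawa's relations and homotopy invariance]{Somekawa's relations and homotopy invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
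We give an elementary proof of Kahn's theorem that the Somekawa $K$-group of semi-abelian varieties over a perfect field maps onto a Hom group of Voevodsky motives. Somekawa's relations are deduced directly from homotopy invariance, by means of functions with a single pole.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $G_1,\dots,G_n$ ($n\ge 1$) be semi-abelian varieties over a perfect field $k$. This note gives a short construction of Kahn's epimorphism
\begin{equation}\label{main}
K(k;G_1,\dots,G_n)\twoheadrightarrow \Hom_{\DM_-^\eff}(\Z,G_1[0]\otimes\dots\otimes G_n[0])
\end{equation}
\cite[Th. 5.1]{kahn}. Its source is the group of Kato and Somekawa \cite{somekawa}, and $\DM_-^\eff$ is Voevodsky's category of effective motivic complexes \cite{voetri}.

Mochizuki had earlier treated Jacobians, assuming resolution of singularities \cite{mochi}. Kahn and Yamazaki later extended \eqref{main} to all homotopy invariant Nisnevich sheaves with transfers and proved it bijective \cite{ky}; these further results are not reproved here. Ivorra and R\"ulling gave another description of the target, and rely on \cite{ky} to compare it with Somekawa's group \cite[Introduction]{ir}.

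The difficulty in \eqref{main} is to check Somekawa's reciprocity relations in the target. In both \cite{kahn} and \cite[\S\S 4--5]{ky}, this is done by building local symbols for the tensor product sheaf. That construction uses the contraction $(-)_{-1}$, purity, Gysin maps and duality for curves, the cancellation theorem, and D\'eglise's formulas for residues; the outcome is then compared with the Rosenlicht--Serre symbol. We use none of these results, nor any previously known reciprocity law. Beyond the basic formalism of $\DM_-^\eff$, our tools are weak approximation and the Riemann--Roch theorem for curves.

We keep Kahn's division into two steps.
\begin{enumerate}
\item The target is generated by symbols which satisfy the projection formula (Proposition \ref{symbols}).
\item The sum $W(h)$ which Somekawa attaches to a function $h$ on a curve and to rational maps $g_i$ from the curve to $G_i$ vanishes in the target (Theorem \ref{thm}).
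\end{enumerate}
Step (2) is immediate from homotopy invariance if $h=1$ wherever some $g_i$ is singular. Now suppose that a function $f$ has a single pole $c$, rational and of order $d$, and equals $1$ at the other singular points. If $g_i$ is singular at $c$, we replace $dg_i$ by
\[dg_i+\chi(1-f)\]
for a suitable cocharacter $\chi$ of $G_i$. This moves the singularity from $c$ to the fibre $f=1$ and changes no term of the sum, so $dW(f)=0$. Riemann--Roch supplies such functions for all large $d$, and two consecutive values of $d$ remove the torsion.

Several ingredients are borrowed. The homotopy relations of Lemma \ref{homotopy} are the relations ``of geometric type'' of \cite[\S 6]{ky}, and go back to \cite[\S 3]{sv}. Approximation and norms are used in the manner of \cite[Ch. III]{serre}. The reason why $\chi(1-f)$ contributes nothing is the Steinberg relation for the tame symbol. The Steinberg relation is also central to \cite[Th. 1.4]{somekawa} and to the proof of injectivity in \cite{ky}, where it serves to produce relations in Somekawa's group. The reduction to a single pole and the substitution above are, as far as I know, new in this context.

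\section{Zero-cycles and motives}

\begin{para}\label{facts}
Let $\Cor$ be the category of finite correspondences between smooth $k$-schemes, $L(X)$ the Nisnevich sheaf with transfers represented by $X$, and $C_*$ the singular complex, $C_j(\sF)=\sF(-\times\Delta^j)$. We use the following foundational facts.

a) The functor $M=C_*L:\Cor\to\DM_-^\eff$ is additive and symmetric monoidal, and $M(\A^1)\to M(\Spec k)=\Z$ is invertible \cite[\S 3.2]{voetri}.

b) For $D\in\DM_-^\eff$, one has $\Hom(M(X),D)=\bH^0_\Nis(X,D)$, naturally in $X$ and $D$ \cite[Prop. 14.16]{mvw}. In particular $\Hom(\Z,D)=H^0(D(k))$, since evaluation at $k$ is exact on Nisnevich sheaves.

c) A semi-abelian variety $G$ is a homotopy invariant Nisnevich sheaf with transfers, the transfer for a finite field extension being the norm (\cite[proof of Lemma 3.2]{spsz}, \cite[Ch. 1]{bvk}). By b), a section $s\in G(X)$ is thus a morphism $M(X)\to G[0]$. We write $G$ additively.

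d) By definition of the tensor product \cite[pp. 206, 210]{voetri},
\[D:=G_1[0]\otimes\dots\otimes G_n[0]\]
is the total complex of $C_*(P_1\otimes\dots\otimes P_n)$. Here $P_i\to G_i$ is the canonical left resolution by sums of representable sheaves, beginning with $\bigoplus_{X,\,s\in G_i(X)}L(X)$, and $L(X)\otimes L(Y)=L(X\times Y)$.
\end{para}

\begin{para}
Put $H=\Hom(\Z,D)$. A zero-cycle on a smooth scheme $X$ is a finite correspondence from $\Spec k$ to $X$, so it gives a morphism $\Z\to M(X)$. For a finite extension $E/k$, let $\delta_E$ be the diagonal point of $(\Spec E)^n$. For $a_i\in G_i(E)$, define
\[[a_1,\dots,a_n]_E=(a_1\otimes\dots\otimes a_n)\circ\delta_E\in H.\]
This is the transfer from $E$ to $k$ of the product of the $a_i$, as in \cite{kahn}.

Let $s_i\in G_i(X_i)$, and let $x$ be a closed point of $X_1\times\dots\times X_n$, with residue field $E$ and coordinates $x_i\in X_i(E)$. As a zero-cycle, $x$ equals $(x_1\times\dots\times x_n)\circ\delta_E$. Hence
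\begin{equation}\label{point}
(s_1\otimes\dots\otimes s_n)\circ x=[s_1(x_1),\dots,s_n(x_n)]_E.
\end{equation}
\end{para}

\begin{prop}\label{symbols}
The symbols $[a_1,\dots,a_n]_E$ are additive in each variable and generate $H$. If $E'/E$ is finite, $a_i\in G_i(E')$ and $a_j\in G_j(E)$ for $j\ne i$, then
\begin{equation}\label{proj}
[a_1,\dots,N_{E'/E}\,a_i,\dots,a_n]_E=[a_1,\dots,a_i,\dots,a_n]_{E'}.
\end{equation}
\end{prop}

\begin{proof}
Additivity is clear. By \S\ref{facts} d), the complex $D$ lies in degrees $\le 0$, so $H=H^0(D(k))$ is a quotient of $D^0(k)$. The latter is the direct sum, over all families $s_i\in G_i(X_i)$, of the groups of zero-cycles on $X_1\times\dots\times X_n$. By \eqref{point}, the class of each closed point is a symbol.

For \eqref{proj}, take $i=1$ to ease notation, and let $p:\Spec E'\to\Spec E$ be the projection. The two sides are obtained by applying $a_1\otimes\dots\otimes a_n$ to the zero-cycles
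\[(p\times 1\times\dots\times 1)^*\delta_E\quad\text{and}\quad(1\times p\times\dots\times p)_*\delta_{E'}\]
on $\Spec E'\times(\Spec E)^{n-1}$. Each is the point $\Spec E'$, embedded by $(1,p,\dots,p)$, with multiplicity one.
\end{proof}

\begin{para}
A \emph{curve} will be smooth, projective and connected over $k$, but not necessarily geometrically connected. Its \emph{points} are its closed points, and $v_x$ is the valuation at the point $x$.
\end{para}

\begin{lemma}\label{homotopy}
Let $C$ be a curve with function field $K$, let $f\in K^*$, and put $U=f^{-1}(\P^1-\{1\})$. For $g_i\in G_i(U)$, we have
\[\sum_{x\in U}v_x(f)\,[g_1(x),\dots,g_n(x)]_{k(x)}=0.\]
\end{lemma}

\begin{proof}
We may assume $f$ nonconstant. Its transposed graph is then a finite correspondence from $\P^1-\{1\}\simeq\A^1$ to $U$, whose fibres at $0$ and $\infty$ are the divisors of zeros and of poles of $f$. By \S\ref{facts} a), the divisor of $f$ gives the zero morphism $\Z\to M(U)$. Compose with the diagonal $U\to U^n$ and with $g_1\otimes\dots\otimes g_n$, and use \eqref{point}.
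\end{proof}

\section{Semi-abelian varieties and local symbols}

This section recalls the definitions of \cite[(1.1), (1.2)]{somekawa}, written with cocharacters instead of coordinates on a torus.

\begin{para}
Let $c$ be a point of a curve $C$ with function field $K$. Write $\hat\sO_c\subset K_c$ for the completions of $\sO_{C,c}\subset K$, and $U^1_c\subset\hat\sO_c^*$ for the group of units with residue $1$. As $k$ is perfect, $\hat\sO_c\to k(c)$ has a unique $k$-algebra section, by which we view $K_c$ as an extension of $k(c)$.

Let $G$ be an extension of an abelian variety $A$ by a torus $T$. An element $g\in G(K)$ is \emph{regular} at $c$ if it lies in $G(\sO_{C,c})=G(K)\cap G(\hat\sO_c)$.
\end{para}

\begin{lemma}\label{cochar}
For $g\in G(K_c)$, there is a unique cocharacter $\chi:\G_m\to T$, defined over $k(c)$, such that
\[v_c(u)\,g-\chi(u)\in G(\hat\sO_c)\quad\text{for all }u\in K_c^*.\]
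\end{lemma}

\begin{proof}
The condition is automatic for units, so it amounts to $g-\chi(\pi)\in G(\hat\sO_c)$ for one uniformiser $\pi$. Let $F/k(c)$ be a finite Galois extension splitting $T$, let $R=\hat\sO_c\otimes_{k(c)}F$, and let $Q$ be the fraction field of $R$. We have $A(R)=A(Q)$ by properness, and $G(R)\to A(R)$ is onto because torsors under a split torus over a local ring are trivial. Hence
\[G(Q)/G(R)\simeq T(Q)/T(R)\simeq\Hom_F(\G_m,T),\]
where $\chi$ corresponds to the class of $\chi(\pi)$. This gives a unique $\chi$ over $F$. By uniqueness it is Galois invariant, so it descends to $k(c)$.
\end{proof}

\begin{para}
With this notation, Somekawa's local symbol of $g$ and $h\in K_c^*$ is
\begin{equation}\label{local}
\partial_c(g,h)=\bigl(mg-\chi((-1)^mh)\bigr)(c)\in G(k(c)),\qquad m=v_c(h).
\end{equation}
It is a homomorphism in $h$ and vanishes for $h\in U^1_c$. If $g$ is regular at $c$, then $\chi=0$ and $\partial_c(g,h)=v_c(h)g(c)$.
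\end{para}

\begin{para}\label{datum}
The group $K(k;G_1,\dots,G_n)$ has generators $\{a_1,\dots,a_n\}_E$, for $E/k$ finite and $a_i\in G_i(E)$. The relations are additivity in each variable, the projection formula as in \eqref{proj}, and the following reciprocity relations. Let $C$ be a curve with function field $K$, and let $g_i\in G_i(K)$. Assume that each point $x$ has an index $i(x)$ such that $g_j$ is regular at $x$ for all $j\ne i(x)$. Then, for every $h\in K^*$,
\begin{equation}\label{rec}
\sum_{x\in C}\{g_1(x),\dots,\partial_x(g_{i(x)},h),\dots,g_n(x)\}_{k(x)}=0.
\end{equation}
(As in \cite{kahn,ky}, we follow Raskind's correction and omit the signs printed in \cite[(1.2.2)]{somekawa}.)
\end{para}

\section{The factorisation}

\begin{para}\label{setup}
Fix $C$ and $g_1,\dots,g_n$ as in \S\ref{datum}, and a finite set $S\subset C$ outside which all the $g_i$ are regular. Define homomorphisms $w_x:K_x^*\to H$ and $W:K^*\to H$ by
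\[w_x(h)=[g_1(x),\dots,\partial_x(g_{i(x)},h),\dots,g_n(x)]_{k(x)},\qquad W=\sum_{x\in C}w_x.\]
Each $w_x$ vanishes on $U^1_x$, and
\begin{equation}\label{good}
w_x(h)=v_x(h)\,[g_1(x),\dots,g_n(x)]_{k(x)}\quad\text{for }x\notin S.
\end{equation}
Lemma \ref{homotopy} therefore gives
\begin{equation}\label{modulus}
W(h)=0\quad\text{if }h=1\text{ on }S.
\end{equation}
\end{para}

\begin{prop}\label{key}
Let $c\in S$ be rational over the field of constants of $C$. Suppose that $f\in K^*$ has a pole of order $d\ge1$ at $c$, has no other pole, and equals $1$ on $S-\{c\}$. Then $dW(f)=0$.
\end{prop}

\begin{proof}
Let $i=i(c)$, and let $\chi$ be the cocharacter attached to $g_i$ at $c$ by Lemma \ref{cochar}. By hypothesis $k(c)\subset K$, so we may set
\[\tilde g=dg_i+\chi(1-f)\in G_i(K).\]
This is regular at $c$, since $v_c(1-f)=-d$. Any other point $x$ with $f(x)\ne1$ lies outside $S$, and $1-f$ is a unit there. Thus $\tilde g$ and the $g_j$, $j\ne i$, are all regular on $U=f^{-1}(\P^1-\{1\})$, and Lemma \ref{homotopy} gives
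\[\sum_{x\in U}v_x(f)\,[g_1(x),\dots,\tilde g(x),\dots,g_n(x)]_{k(x)}=0.\]

We claim that this sum is $dW(f)$, term by term. In both sums, only $c$ and the zeros of $f$ contribute. At a zero $x$ we have $\tilde g(x)=dg_i(x)+\chi(1)=dg_i(x)$, and the terms agree by \eqref{good}. At $c$ the function $(1-f)/f$ takes the value $-1$, so \eqref{local} gives
\[\partial_c(g_i,f)=\bigl(-dg_i-\chi((-1)^df)\bigr)(c)=-\tilde g(c)+\chi((-1)^{d+1}).\]
Since $d(d+1)$ is even, $d\,\partial_c(g_i,f)=-d\tilde g(c)=v_c(f)\tilde g(c)$, as required.
\end{proof}

\begin{thm}[Kahn]\label{thm}
The rule $\{a_1,\dots,a_n\}_E\mapsto[a_1,\dots,a_n]_E$ defines a surjective homomorphism \eqref{main}.
\end{thm}

\begin{proof}
By Proposition \ref{symbols}, it remains to check \eqref{rec}, that is, to show that $W=0$ in \S\ref{setup}. By weak approximation, the map
\[K^*\to\prod_{c\in S}K_c^*/U^1_c\]
is onto, and by \eqref{modulus}, $W$ vanishes on its kernel. Each $K_c^*$ is generated by its elements of valuation $-1$. So it suffices to prove $W(h)=0$ when $h$ has a simple pole at some $c\in S$ and equals $1$ on $S-\{c\}$.

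Let $c'$ be the canonical $k(c)$-rational point of $C\otimes_kk(c)$ above $c$, and let $C'$ be the connected component containing it. We view $C'$ as a curve over $k$, with function field $K'$. It is finite \'etale over $C$, and $K'_{c'}=K_c$. Let $S'$ be the inverse image of $S$. The pull-backs of the $g_i$ to $C'$ satisfy the condition of \S\ref{datum}. They define maps $w'_y$ and $W'$ with values in the same group $H$, and $w'_{c'}=w_c$.

For all large $d$, Riemann--Roch gives $H^1(C',\sO(dc'-S'))=0$, so the restriction to $S'$ of a global section of $\sO(dc')$ can be prescribed at will. Choose such a section $f\in K'$ with
\[f/h^d\in U^1_{c'}\quad\text{and}\quad f=1\text{ on }S'-\{c'\}.\]
Proposition \ref{key}, applied on $C'$, gives $dW'(f)=0$.

Put $\varphi=N_{K'/K}f$. In $K_x$ we have $\varphi=\prod_{y\mid x}N_{K'_y/K_x}f$, and these local norms send $U^1_y$ into $U^1_x$. Hence $\varphi/f\in U^1_c$, and $\varphi=1$ on $S-\{c\}$. In particular $\varphi/h^d=1$ on $S$, so that $W(\varphi)=dW(h)$ by \eqref{modulus}. Moreover,
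\[w_x(\varphi)=\sum_{y\mid x}w'_y(f)\quad\text{for every }x\in C.\]
Indeed, for $x=c$ both sides equal $w'_{c'}(f)$, and for $x\in S-\{c\}$ both vanish. For $x\notin S$, use \eqref{good} and the formula $v_x(\varphi)=\sum_{y\mid x}[k(y):k(x)]\,v_y(f)$: by \eqref{proj}, passing from $k(x)$ to $k(y)$ multiplies a symbol by $[k(y):k(x)]$.

Summing over $x$, we get $W(\varphi)=W'(f)$. Therefore
\[d^2\,W(h)=dW(\varphi)=dW'(f)=0\]
for all large $d$. Since $d^2$ and $(d+1)^2$ are coprime, $W(h)=0$.
\end{proof}

\end{document}
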